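\documentclass[aps,prb,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\T}{\mathbb T}
\begin{document}

\title{Dense phase and Ising-like order in the square-lattice
O($n$) loop model without straight vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the square-lattice O($n$) loop model in which the loops turn at
every vertex. Its transition from a disordered phase to an Ising-ordered
dense phase was found numerically by Fu, Guo and Bl\"ote. We prove that
these phases exist. For $1<n<2$ and every bond weight
$x\ge(2-n)^{-1/4}$, each face is surrounded by infinitely many loops,
there is no infinite path, and the loops do not form a checkerboard
solid. The same holds in an explicit region of the larger parameter space
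in which doubly visited vertices have their own weight. For every
$n\ge1$ we also prove that the staggered loop density has long-range
order when $x>1$, and that loop lengths have exponential tails when
$x<1/\sqrt2$. The onset of large loops thus obeys
$1/\sqrt2\le x_c(n)\le(2-n)^{-1/4}$ for $1\le n<2$. The proof of the dense
phase combines a monotone height representation with a percolation
argument, and uses no exact solution.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Two-dimensional O($n$) loop models are understood at their solvable
points \cite{BN,BNW}, while the regions between these points are mostly
known from numerical work. We consider the square-lattice model of
Bl\"ote and Nienhuis \cite{BN},
\begin{equation}
Z_{\rm loop}=\sum x^{N_x}y^{N_y}z^{N_z}n^{N_l}.
\label{Z}
\end{equation}
The sum runs over sets of $N_l$ noncrossing loops that cover each edge
at most once. A vertex has weight $1$ if it is empty, $x$ if it contains
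one turn, and $y$ if it is traversed in a straight line. Each of the two
ways of placing two turns at a vertex has weight $z$. We take $y=0$
throughout. In the subspace $z=x^2$, the parameter $x$ is simply the
weight of a covered edge.

The empty edges are the domain walls of Ising spins $\sigma_f$ on the
faces \cite{BN}. For $y=0$ all spins adjacent to a given loop are equal,
and we call their common value the Ising value of the loop. The function
\begin{equation}
g_s(f,g)=\langle\sigma_f\sigma_g\rangle
=\big\langle(-1)^{\#\{\text{empty edges crossed by a path from $f$ to $g$}\}}\big\rangle
\label{gs}
\end{equation}
is the staggered loop density correlation of Ref.~\cite{FGB}, with the
occupation of a face written as $\pm1$.

Fu, Guo and Bl\"ote \cite{FGB} located a line of Ising-like transitions
by transfer-matrix calculations. For large $n$ the ordered phase is a
checkerboard solid of small loops. For $y=0$, $z=x^2$ they found that
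the line continues to $n<2$, where it separates the disordered phase from
a dense phase with large loops. The $y=0$ model was studied further in
Refs.~\cite{VJS,FGB2}, numerically and by field theory.

The rigorous results known to us concern other regimes or other
lattices. Broken translation symmetry at large $n$ was proved for related
loop models in Refs.~\cite{CPS,DPSS}. The completely packed model, which
is the limit $x=\infty$ of the subspace $z=x^2$, is the self-dual
random-cluster model with $q=n^2$. It is critical for $1\le n\le2$
\cite{DST,GL} and has two noncritical phases for $n>2$ \cite{DGHMT}. On
the honeycomb lattice, infinitely many loops surround every face for
$1\le n\le2$ and $1/\sqrt2\le x\le1$ \cite{GHZ}; see also
Refs.~\cite{DGPS,CGHP,GL}. These results do not decide whether the model
(\ref{Z}) with $1<n<2$ has a dense phase at any finite $x$. Empty edges
break the solvability of the completely packed model, and they raise the
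effective weight of small loops, which favors the solid.

Our main aim is to prove that the dense phase exists on an explicit
half-line of bond weights for every $1\le n<2$, and for a range of $z$.
We also prove the Ising-like order and a lower bound on the transition
point. We do not determine the universality class of the transition.

Several ingredients are borrowed. Circuits on an auxiliary triangular
lattice, and a modified weight for boundary clusters, appear in the work
of Glazman and Peled \cite{GP}. Such circuits were used by Glazman and
Lammers \cite{GL} to prove delocalization in the six-vertex model. The
splitting $n=1+(n-1)$ is used in Refs.~\cite{GM,CGHP,GHZ}, and
correlation inequalities obtained by counting clusters in
Refs.~\cite{GG,DGPS}. Norm bounds on Kac--Ward matrices \cite{KW} were
used for the Ising model by Lis \cite{Lis}. The new steps are the
monotone representation of the $y=0$ model, and a comparison that applies
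the circuit argument directly to loops of noninteger weight in the
presence of empty edges.

Section~\ref{method} develops the representations that we need.
Section~\ref{results} states and proves the results, and
Sec.~\ref{disc} discusses their range of validity.

\section{The height and determinant analysis}
\label{method}

We define the model on the $L\times L$ torus with $L$ even. A \emph{limit
state} is any weak limit point as $L\to\infty$. It is invariant under all
lattice translations. We assume $n\ge1$ and write
\begin{equation}
t=\frac zx,\qquad \rho=\frac z{x^2},\qquad
\epsilon=\max\Big(\frac xz,\frac1{2x}\Big)=\frac{\max(1,\rho/2)}t .
\end{equation}
For $z=x^2$ one has $t=x$, $\rho=1$ and $\epsilon=1/x$. Since $(1,x,z)$ is
proportional to $(\rho,t,t^2)$, a configuration with $N_e$ covered edges
and $N_0$ empty vertices has relative weight
\begin{equation}
t^{N_e}\rho^{N_0}n^{N_l}.
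\label{w}
\end{equation}

\subsection{Strands}

Color the faces as a checkerboard, and put $\chi=1$ on black and $\chi=0$
on white faces. The \emph{corner} $(v,f)$ joins the two edges of the face
$f$ that meet at the vertex $v$. We complete a configuration with empty
corners until each vertex carries two opposite corners. At an empty
vertex the two possible pairs are chosen with probability $1/2$ each.

The corners then form closed or doubly infinite curves, called
\emph{strands}. Each strand is entirely covered or entirely empty, and has
black faces on one side and white faces on the other. A vertex with two
white corners links its two black faces, and vice versa. We write $\eta$
for this system of links. It is a bond configuration on the square
lattice of black faces, together with its dual on the white faces. The
strands separate its black clusters from its white clusters.

\begin{lemma}
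\label{strands}
Let $\epsilon<1$. Every limit state has the following properties.

(a) Given $\eta$ and the states of all other strands, a closed strand of
length $m$ is empty with probability at most
$\epsilon^{m}/(n+\epsilon^{m})$.

(b) A given edge lies on an empty strand of length at least $m$ with
probability at most $\epsilon^m$. Almost surely all empty strands are
closed, and only finitely many surround any face.

(c) Almost surely there is at most one infinite cluster of each color,
and at most one infinite strand.

(d) Given the completed configuration outside a box, the configuration
inside has the weights (\ref{w}), with $N_l$ the number of closed loops
meeting the box.
\end{lemma}

\begin{proof}
Emptying a covered strand of length $m$ multiplies the weight of a
completed configuration by $n^{-1}t^{-m}(\rho/2)^{j}$, where $j\le m$ is
the number of new empty vertices. This factor is at most $\epsilon^m/n$,
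which proves (a) on the torus. The bound in (b) follows. It concerns a
local event and so passes to the limit. The Borel--Cantelli lemma gives
the rest of (b).

On the torus, given $\eta$, the strands through a vertex $v$ are all
covered with probability at least $1/4$. In that case, switching the link
at $v$ changes the weight by at most a factor $n$. The law of $\eta$
therefore has uniformly finite energy, and so has its limit. By the
Burton--Keane theorem \cite{BK} there is at most one infinite cluster of
each color. Two infinite strands would cut the plane into three parts,
each containing an infinite cluster. This proves (c).

On the torus, the conditional law in a box depends only on which outgoing
edges are covered and on how they are paired outside. By (c), in the limit
all outgoing strands but at most two return within a finite distance, and
on the torus the last two must be paired with each other. The pairing is
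thus determined in a large finite region with probability close to one.
This gives (d), and with it (a) in the limit.
\end{proof}

\subsection{Heights}

A \emph{height function} assigns integers to the faces and vertices such
that
\begin{equation}
k(w)\le k(v)\le k(b)\le k(w)+1
\label{height}
\end{equation}
whenever $b$ is a black and $w$ a white face at the vertex $v$. Declare the
corner $(v,f)$ covered if $k(f)\ne k(v)$. The edge between $b$ and $w$ is
then covered exactly when $k(b)=k(w)+1$. This is a bijection between
height functions modulo constants and planar configurations with $y=0$.
A covered strand has \emph{level} $j$ if it separates the heights $j-1$
and $j$. The pointwise minimum $k\wedge k'$ and maximum $k\vee k'$ of two
height functions again satisfy Eq.~(\ref{height}).

In a limit state with $\epsilon<1$ we fix the constant by
\begin{equation}
k(f)=\chi(f)+\sum_{\text{empty strands }\ell\text{ around }f}s(\ell),
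\label{norm}
\end{equation}
where $s(\ell)=1$ or $-1$ according as the faces along the inside of $\ell$
are white or black. A vertex gets the height of the two faces that it
links. The Ising spins are $\sigma=(-1)^{k-\chi}$.

A local change of the configuration alters finitely many empty strands,
so it does not change $k$ far away. By Lemma~\ref{strands}(d), the law
$\mu$ of $k$ is therefore a \emph{Gibbs measure}: given all but finitely
many heights, the remaining ones have the weights (\ref{w}).

For a unit lattice vector $u$ define
\begin{equation}
k^*(\,\cdot\,)=1-k(\,\cdot-u).
\end{equation}
This map reverses the order of height functions and translates the loops
by $u$. It respects Eq.~(\ref{norm}), so it preserves $\mu$.

Let $\cA_j(k)$ be the graph whose sites are the black faces with $k\ge j$
and whose bonds are the vertices with $k\ge j$. Let $\cB_j(k)$ be the graph
of white faces and vertices with $k<j$. Their components correspond to
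the regions into which the strands of level $j$ cut the plane. Each loop
of level $j$ is the outer boundary of exactly one finite component. Thus
$N_l$ counts the finite components of all the graphs $\cA_j$ and $\cB_j$.

For a finite set $F$ of faces, let $N_F(k)$ count those components whose
sites all lie in $F$. Let $D(F)$ consist of $F$ and its incident vertices.
Given a height function $\xi$, let $P_F^\xi$ be the probability measure on
the height functions that equal $\xi$ outside $D(F)$, with weights
\begin{equation}
w_F(k)=t^{N_e}\rho^{N_0}n^{N_F(k)}.
\end{equation}
Here $N_e$ and $N_0$ are counted in a large box. We write $F^\bullet$ and
$F^\circ$ for the black and white parts of $F$.

\begin{lemma}
\label{fkg}
Let $\rho\ge1$. Suppose that $F'^\bullet\subseteq F^\bullet$ and
$F^\circ\subseteq F'^\circ$, and that $k\le k'$ on the symmetric difference
of $F$ and $F'$. Then
\begin{equation}
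w_F(k\wedge k')\,w_{F'}(k\vee k')\ge w_F(k)\,w_{F'}(k').
\label{holley}
\end{equation}
Every $P_F^\xi$ and every extremal Gibbs measure is positively associated,
that is, increasing functions of $k$ are nonnegatively correlated.
\end{lemma}

\begin{proof}
The number $N_e=\sum[k(b)-k(w)]$ is linear in $k$, so the powers of $t$ on
the two sides agree. The indicator that a vertex is empty equals
$1-\max k(b)+\min k(w)$, taken over its black and white faces. This
function is supermodular, which settles the powers of $\rho$.

For the powers of $n$, let $A$ be a subgraph of the black lattice and $S$ a
finite set of sites. Let $r_S(A)$ be the size of a maximal forest formed by
bonds of $A$, after all sites outside $S$ have been identified. The number
of components of $A$ inside $S$ is
\[
c_S(A)=\#\{\text{sites of $A$ in $S$}\}-r_S(A).
\]
Let $S'\subseteq S$, and let $A'$ contain every site of $A$ in
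$S\setminus S'$. We claim that
\begin{equation}
c_S(A\cap A')+c_{S'}(A\cup A')\ge c_S(A)+c_{S'}(A').
\label{rank}
\end{equation}
The site terms cancel. Add the bonds of $A\setminus A'$ one at a time, both
to $A'$ and to $A\cap A'$. A bond that raises $r_{S'}$ in the first graph
also raises $r_S$ in the second, which has fewer bonds and fewer
identifications. Hence
$r_{S'}(A\cup A')-r_{S'}(A')\le r_S(A)-r_S(A\cap A')$, which is
Eq.~(\ref{rank}).

Apply Eq.~(\ref{rank}) with
$(A,A',S,S')=(\cA_j(k),\cA_j(k'),F^\bullet,F'^\bullet)$, and on the white
lattice with $(\cB_j(k'),\cB_j(k),F'^\circ,F^\circ)$. Summation over $j$
proves Eq.~(\ref{holley}).

For $F=F'$, Eq.~(\ref{holley}) is the FKG lattice condition, which implies
positive association \cite{AD}. If only a given finite set of heights
varies, then $N_l-N_F$ is constant for all sufficiently large $F$. So the
conditional laws of a Gibbs measure are positively associated as well. An
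extremal Gibbs measure is a limit of such laws \cite{Geo}.
\end{proof}

The next lemma shows that a certain type of boundary cannot favor
large heights.

\begin{lemma}
\label{shift}
Let $\rho\ge1$. Suppose that $w\pm u\in F$ for every white face $w\in F$,
and that $\xi\le\chi$ on all faces outside $F$ that share a vertex with $F$.
If $\phi$ is an increasing function of the heights in $D(F)\cap D(F+u)$,
then
\begin{equation}
P_F^\xi[\phi(k)]\le P_F^\xi[\phi(k^*)].
\end{equation}
\end{lemma}

\begin{proof}
The law on $D(F)$ depends on $\xi$ only through the faces mentioned. We
may therefore replace $\xi$ by its minimum with the height function that
equals $\chi$ on faces and $1$ on vertices. Then $\xi\le\chi\le\xi^*$ on
all faces. The law of $k^*$ is $P_{F'}^{\xi^*}$ with $F'=F+u$. The
hypothesis on $F$ gives $F'^\bullet=F^\circ+u\subseteq F^\bullet$ and
$F^\circ\subseteq F'^\circ$.

Vertices not incident to $F$ do not enter $w_F$. We may thus let all
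vertices of a large box vary under both measures, without changing the
laws on $D(F)$ and $D(F')$. Take $k$ in the support of $P_F^\xi$ and $k'$ in
that of $P_{F'}^{\xi^*}$. We check that $k(f)\le k'(f)$ for every face
$f\notin F\cap F'$.
\begin{itemize}
\item If $f\notin F\cup F'$, then $k(f)\le\chi(f)\le k'(f)$.
\item If $f\in F\setminus F'$, then $f$ is black and $f-u\notin F$. Hence
$k(f)\le k(f-u)+1\le1\le k'(f)$.
\item If $f\in F'\setminus F$, then $f$ is white and $f+u\notin F'$. Hence
$k'(f)\ge k'(f+u)-1\ge0\ge k(f)$.
\end{itemize}
Thus $k\wedge k'$ and $k\vee k'$ lie in the first and second support,
respectively, and Eq.~(\ref{holley}) applies. Holley's inequality
\cite{AD} shows that $P_{F'}^{\xi^*}$ stochastically dominates $P_F^\xi$.
\end{proof}

\subsection{Determinants}

Orient every edge with its black face on the left. Each corner then leads
from an incoming to an outgoing edge. A \emph{trail} is an oriented path
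that uses no edge twice. It turns at every vertex and becomes a simple
curve when its corners are rounded. Edge-disjoint trails do not cross.

Let $G$ be a finite set of edges in the plane, and give each corner at $v$
a weight $a_v>0$. Let $a(\gamma)$ be the product of the weights along a
trail $\gamma$. Let $Z_G$ be the sum of $\prod a(\gamma)$ over collections
of edge-disjoint closed trails in $G$, and $\langle\cdot\rangle_G$ the
corresponding average.

For $e,e'\in G$ put $K(e,e')=a_ve^{\pm i\pi/4}$ if $e'$ follows $e$ at $v$
with a left or right turn, and $K(e,e')=0$ otherwise. A simple closed curve
turns by $\pm2\pi$, so expansion in cycles gives the Kac--Ward formula
$Z_G=\det(1-K)$. The matrix $K$ is an orthogonal sum of one block for each
vertex. A full block is $\sqrt2\,a_v$ times a unitary $2\times2$ matrix.
Every block therefore has norm at most $\sqrt2\,a_v$. Its norm is at most
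$a_v$ if $G$ contains at most one incoming and one outgoing edge at $v$.

\begin{lemma}
\label{det}
Suppose that $\|K\|\le s<1$. There is a constant $C$, depending only on
$s$, with the following properties.

(a) For all faces $f$ and $g$,
$\big\langle(-1)^{\#\{\text{trails separating $f$ from $g$}\}}\big\rangle_G\ge1/C$.

(b) For distinct $e,e'\in G$ whose midpoints are at sup-distance $d$,
\begin{equation}
\sum_{\gamma:\,e\to e'}a(\gamma)\,Z_{G\setminus\gamma}\le Cs^{d}Z_G .
\end{equation}
\end{lemma}

\begin{proof}
Draw two half-lines along the dual lattice, starting at points $p$ and
$p'$. In (a) these points are the centers of $f$ and $g$. In (b) they are
the midpoints of $e$ and $e'$, and the directions are chosen so that
neither half-line contains the starting point of the other. For each
half-line, change the sign of the rows of $K$ that belong to the edges
that it crosses. The resulting matrix $\tilde K$ has the same norm as $K$.

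A closed walk of $j$ steps that starts farther than $j$ from $p$ and $p'$
crosses each half-line an even number of times. Only $O(j^2)$ diagonal
entries of $\tilde K^j$ and $K^j$ can therefore differ, and each has modulus
at most $s^j$. The series $\ln\det(1-K)=-\sum_j{\rm tr}\,K^j/j$ now gives
\begin{equation}
C^{-1}\le\frac{\det(1-\tilde K)}{\det(1-K)}\le C .
\label{ratio}
\end{equation}
The ratio is positive because $\det(1-\lambda\tilde K)$ is real, by the
cycle expansion, and nonzero for $0\le\lambda\le1$. In case (a) the ratio
is the required average.

In case (b), the cofactor expansion reads
\begin{equation}
\det(1-\tilde K)\,(1-\tilde K)^{-1}(e,e')
=\sum_{\gamma:\,e\to e'}\tilde K(\gamma)\det(1-\tilde K|_{G\setminus\gamma}),
\label{cof}
\end{equation}
where $\tilde K(\gamma)$ is the product of the matrix elements along
$\gamma$. A closed trail disjoint from $\gamma$ cannot separate $p$ from
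$p'$, so the last determinant equals $Z_{G\setminus\gamma}$.

The total turning $\Theta$ of a simple arc is the sum of its angles of
winding about its two endpoints. This follows by deforming the tangent
direction through the secant directions. Each of these angles is a constant
plus $2\pi$ times the signed number of crossings with the corresponding
half-line. The sign changes in $\tilde K$ therefore cancel the dependence of
$e^{i\Theta/2}$ on $\gamma$, and all terms in Eq.~(\ref{cof}) have the same
phase. Finally $|(1-\tilde K)^{-1}(e,e')|\le s^d/(1-s)$. Together with
Eq.~(\ref{ratio}) this proves (b).
\end{proof}

\section{Results}
\label{results}

\subsection{The region $y=0$, $z\ge x^2$}

\begin{theorem}
\label{dense}
Let $n\ge1$, $z\ge x^2$, $\epsilon<1$ and
\begin{equation}
n+\epsilon^4\le2 .
\label{cond}
\end{equation}
Then every limit state has the following properties.

(i) Almost surely there is no infinite path, and every face is surrounded
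by infinitely many loops. All but finitely many of these loops have the
same Ising value.

(ii) The loop through a given edge has infinite mean diameter.

(iii) Almost every extremal component of the state is invariant under all
lattice translations of the loops. In particular the state is not a
mixture of checkerboard solids.
\end{theorem}

For $z=x^2$ the hypotheses read $1\le n<2$, $x>1$ and $x^4\ge1/(2-n)$. The
proof has three steps. In the first two, $u$ is horizontal.

\emph{Step 1: open circuits.} Given $k$, mark each finite component of
$\cB_1$ independently with probability $1/n$, and mark every infinite
component. Call a white face \emph{open} if it has height $0$ and belongs
to a marked component. Let $\T$ be the graph on the white faces that joins
diagonal neighbors, and also joins $w$ to $w\pm2u$. Drawn with straight
segments, $\T$ is a planar triangular lattice. We claim that almost surely
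every finite set is surrounded by an open circuit of $\T$.

Suppose first that $\eta$ has no infinite black cluster. Then every finite
set is surrounded by a circuit in a white cluster. By
Lemma~\ref{strands}(b), all sufficiently large such circuits are enclosed
by no empty strand. They have height $0$, and each lies in one component of
$\cB_1$. Either arbitrarily large ones lie in infinite components, or they
lie in infinitely many distinct finite components. In both cases
arbitrarily large ones are open.

Suppose now that $\eta$ has an infinite black cluster. It is unique, and
has height $1$ by Eq.~(\ref{norm}). Call the closed strands that border it
\emph{shores}. For a shore $\ell$, let $U_\ell$ be the set of white faces
inside $\ell$, and $C_\ell\subseteq U_\ell$ the white cluster bounded by
$\ell$. The sets $U_\ell$ are finite, disjoint and connected in $\T$. Every
face of $U_\ell\setminus C_\ell$ is surrounded by a circuit in $C_\ell$.

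A white face that belongs to no $U_\ell$ lies beyond the infinite strand,
if there is one. It then belongs to the infinite white cluster or is
surrounded by a circuit in that cluster. All faces of that cluster are
open.

If a shore $\ell$ is covered, then $C_\ell$ has height $0$ and its component
in $\cB_1$ lies inside $\ell$. Call $\ell$ \emph{good} if it is covered and
this component is marked, and \emph{bad} otherwise. Distinct covered shores
receive independent marks, and every strand has length at least $4$. By
Lemma~\ref{strands}(a), given $\eta$ the good shores stochastically dominate
an independent selection of density
\begin{equation}
\frac n{n+\epsilon^4}\cdot\frac1n\ge\frac12 .
\label{half}
\end{equation}
This is the only use of Eq.~(\ref{cond}).

Form a graph $\Gamma$ on the shores by joining $\ell$ and $\ell'$ when
$U_\ell$ and $U_{\ell'}$ are adjacent in $\T$. It is locally finite, and it
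is planar because it is a minor of $\T$. Glazman, Harel and Zelesko proved
that independent site percolation of density $1/2$ on any infinite, locally
finite planar graph has almost surely either no infinite cluster or
infinitely many (Ref.~\cite{GHZ}, Theorem 1). Apply this to each infinite
component of $\Gamma$.

If there were infinitely many infinite clusters, we could select in
addition a finite connected set of shores that meets three of them. With
positive probability there would then be a cluster with at least three
ends. But the union of the selected sets $U_\ell$, averaged over $\eta$, is a
translation-invariant site percolation on $\T$. By the counting argument of
Burton and Keane \cite{BK}, its clusters have at most two ends. So there is
no infinite cluster, and by Eq.~(\ref{half}) the bad shores do not percolate
in $\Gamma$.

Every white face outside the bad sets $U_\ell$ is open or is surrounded by
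an open circuit. An infinite path of nonopen faces in $\T$ must therefore
stay within the bad sets, which is impossible. Since $\T$ is a
triangulation, the claim follows.

\emph{Step 2: the law inside a circuit.} Decompose $\mu$ into extremal Gibbs
measures $\nu$ \cite{Geo}. Almost every $\nu$ inherits the conclusion of
Step 1 and the almost sure statements of Lemma~\ref{strands} about covered
strands. Fix such a $\nu$ and a bounded increasing local function $\phi$. We
show that
\begin{equation}
\nu[\phi(k)]\le\nu[\phi(k^*)].
\label{dom}
\end{equation}

Choose a box that contains the support of $\phi$ well in its interior. Let
$\gamma$ be the outermost open circuit that surrounds this box within a much
larger one. It exists with probability as close to one as we wish. The event
that it equals a given circuit depends only on the heights and marks of the
white faces on or outside that circuit.

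Let $F$ be the set of faces strictly inside $\gamma$. Condition on $\gamma$,
on the heights $\xi$ outside $D(F)$, and on the marks of the white faces
outside $F$. Denote the conditional law of $k$ by $Q$.

The hypotheses of Lemma~\ref{shift} hold. Indeed, if $w\in F$ is white, the
horizontal edges of $\T$ at $w$ neither belong to $\gamma$ nor cross it, so
$w\pm u\in F$. A face outside $F$ that shares a vertex with $F$ is either a
white face on $\gamma$, with height $0$, or a black neighbor of such a face,
with height at most $1$.

Let $M$ be the number of finite components of $\cB_1$ that meet $\gamma$.
They must all be marked, which contributes a factor $n^{-M}$. The components
that lie outside $\gamma$ do not depend on the heights in $D(F)$, and the
marks of those inside are summed out. Hence $Q$ has weights
$t^{N_e}\rho^{N_0}n^{N_l-M}$.

The difference $N_l-N_F$ counts the finite components with a site outside
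$F$. We treat them by type.
\begin{itemize}
\item For $\cB_1$, their number is $M$ plus a constant.
\item For $\cB_j$ with $j\le0$, no component meets $\gamma$, so their number
is constant.
\item For $\cB_j$ with $j\ge2$, all sites of $\gamma$ lie in one component.
Indeed, Eq.~(\ref{height}) bounds by $1$ the heights of the vertices on
$\gamma$, and of the vertices and white faces around each black face that
$\gamma$ crosses. Whether this component is finite is decided outside
$\gamma$. So the number is again constant.
\item For $\cA_j$, the sites outside $F$ are fixed, and raising $k$ in $D(F)$
can only merge the components that contain them. Summed over $j$, their
number is, up to a constant, a decreasing function $H(k)$.
\end{itemize}
Thus $Q$ is proportional to $n^{H}P_F^\xi$. The marks have canceled exactly
the one term that could favor large heights. By Lemma~\ref{fkg}, $Q$ is
stochastically dominated by $P_F^\xi$. Since $k\mapsto\phi(k^*)$ is
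decreasing, Lemma~\ref{shift} gives
\begin{equation}
Q[\phi(k)]\le P_F^\xi[\phi(k)]\le P_F^\xi[\phi(k^*)]\le Q[\phi(k^*)].
\end{equation}
Averaging over the conditioning and enlarging the outer box proves
Eq.~(\ref{dom}).

\emph{Step 3: conclusion.} The two sides of Eq.~(\ref{dom}) have the same
average over $\nu$, because $k\mapsto k^*$ preserves $\mu$. They are
therefore equal for almost every $\nu$. Countably many functions $\phi$
determine a measure, so almost every $\nu$ is invariant under
$k\mapsto k^*$. The same argument applies with $u$ vertical. This proves
(iii). By composing the two maps, we see that $\nu$ is also invariant under
all translations that preserve the colors.

Consider the bond percolation $\{v:k(v)\ge1\}$ on the black lattice under
$\nu$. Its infinite clusters are those of $\cA_1$, and its infinite dual
clusters are those of $\cB_1$. The map $k\mapsto k^*$ exchanges these two
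graphs up to a translation. By tail triviality, either both percolate
almost surely or neither does.

In the first case both infinite clusters are unique, since there is at most
one infinite strand. This contradicts Sheffield's noncoexistence theorem
\cite{She,DRT}: no translation-invariant, positively associated bond
percolation on the square lattice has almost surely a unique infinite
cluster and a unique infinite dual cluster. Hence all components of $\cA_1$
and $\cB_1$ are finite.

Taking successive outer boundaries of these components, we obtain
infinitely many loops around every face. A covered strand that is enclosed
by no empty strand has level $1$ and Ising value $+1$. This applies to all
but finitely many of the loops around a face. It would also apply to an
infinite path, which would then border infinite components of $\cA_1$ and
$\cB_1$. This proves (i).

Finally, let $d(e)$ be the diameter of the loop through the edge $e$, and put
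$d(e)=0$ if $e$ is empty. A loop that surrounds a face and contains the $r$th
parallel edge to its right has diameter at least $r$. By translation
invariance, the mean number of loops around a face is at most
$\sum_{r\ge1}\mu[d(e)\ge r]\le\mu[d(e)]$. The mean number is infinite by (i),
which proves (ii). \hfill$\square$

\subsection{The subspace $y=0$, $z=x^2$}

Here the determinant formula gives further information, for all $n\ge1$.

\begin{theorem}
\label{line}
Let $z=x^2$ and $n\ge1$. Every limit state has the following properties.

(i) If $x>1$, then $g_s(f,g)\ge c$ for all faces $f,g$, with $c>0$ depending
only on $x$.

(ii) If $x<1/\sqrt2$, then a given edge lies on a loop or path of length at
least $m$ with probability at most $Ce^{-cm}$, with $C,c>0$ depending only on
$n$ and $x$.
\end{theorem}

\begin{proof}
We work on the torus. Color each loop red with weight $1$ or blue with
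weight $n-1$.

(i) Fix a path from $f$ to $g$ and a large planar box $\Lambda$ around it.
Condition on the blue loops and on the empty strands that are not contained
in $\Lambda$. Let $G$ be the set of remaining edges of $\Lambda$. The other
empty strands form a collection of edge-disjoint closed trails in $G$.

We sum over the red loops, which fill all remaining edges of the torus. A
vertex without a blue corner then has weight $2x^2$, $x$ or $1/2$, according
as it has zero, one or two empty corners. A vertex with one blue corner has
weight $x^2$ or $x$. The empty trails thus have the law
$\langle\cdot\rangle_G$, with $a_v=1/(2x)$ in the first case and $a_v=1/x$ in
the second. In the second case $G$ has at most one incoming and one outgoing
edge at $v$. Hence $\|K\|\le1/x<1$, and Lemma~\ref{det}(a) applies.

By Lemma~\ref{strands}(b), which was proved on the torus, the probability
that an empty strand crosses the path and leaves $\Lambda$ tends to zero as
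$\Lambda$ grows, uniformly in $L$. Equation~(\ref{gs}) then gives
$g_s(f,g)\ge1/C$.

(ii) For a set $G$ of edges of the torus, let $Y_G$ be the partition sum with
all loops confined to $G$. A \emph{piece} is a trail stopped at its first edge
at sup-distance at least $R$ from its initial edge $e$. It lies in a box
$\Lambda$ of size $O(R)$, which is planar for large $L$.

In $Y_G$, fix the collection $O$ of all blue loops and all red loops not
contained in $\Lambda$. The remaining loops contribute $Z_{G_O}$, where
$G_O=(G\cap\Lambda)\setminus O$ and $a_v=x$. In $Y_{G\setminus\gamma}$ they
contribute $Z_{G_O\setminus\gamma}$, and only collections $O$ disjoint from
$\gamma$ occur. Since $\|K\|\le s=\sqrt2\,x<1$, Lemma~\ref{det}(b) applies for
each $O$. Summing over $O$ and over the $O(R)$ possible final edges gives
\begin{equation}
\sum_{\text{pieces }\gamma\subseteq G\text{ from }e}x^{|\gamma|}\,Y_{G\setminus\gamma}
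\le C'Rs^R\,Y_G\le\tfrac14Y_G
\label{piece}
\end{equation}
for a suitable $R$, independent of $G$, $e$ and $L$.

Let $E$ be the set of all edges. A loop $\ell$ is present with probability
$nx^{|\ell|}Y_{E\setminus\ell}/Y_E$. Starting from a given edge, cut $\ell$
into $j$ consecutive edge-disjoint pieces and a remainder that contains no
complete piece. Each piece after the first has two possible initial edges.
The remainders have total weight at most a constant $C_R$, and
$Y_{G'}\le Y_G$ for $G'\subseteq G$.

Repeated use of Eq.~(\ref{piece}) bounds the probability of a loop with $j$
pieces by $nC_R2^{-j}$. Each piece and the remainder have $O(R^2)$ edges, so
the length has an exponential tail. The bound is uniform in $L$ and passes to
the limit.
\end{proof}

At small $x$ the loops form a hard-core gas with a convergent cluster
expansion \cite{KP}. There $g_s$ asymptotically alternates in sign and its
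spatial average vanishes. Theorem~\ref{line}(i) therefore establishes an
Ising-like ordering transition for every $n\ge1$.

Let $x_c(n)$ be the largest value below which loop lengths have exponential
tails in all limit states. Theorems~\ref{dense} and \ref{line} give
\begin{equation}
\frac1{\sqrt2}\le x_c(n)\le(2-n)^{-1/4},\qquad 1\le n<2 .
\label{bounds}
\end{equation}
For all $x$ above the upper bound, the dense phase and the staggered order are
present together. Table~\ref{tab} compares Eq.~(\ref{bounds}) with the
numerical transition points. At $n=1$ the lower bound coincides with the
self-dual critical point identified in Ref.~\cite{FGB}.

\begin{table}
\caption{The bounds (\ref{bounds}) and the transition points reported in
Ref.~\cite{FGB} for $y=0$, $z=x^2$.}
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & lower bound & Ref.~\cite{FGB} & upper bound\\
\hline
1.0 & 0.707 & $1/\sqrt2$ & 1\\
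1.2 & 0.707 & 0.731(2) & 1.058\\
1.5 & 0.707 & 0.755(4) & 1.190\\
1.7 & 0.707 & 0.768(2) & 1.352\\
\hline
\end{tabular}
\label{tab}
\end{table}

\section{Discussion}
\label{disc}

For every $1\le n<2$, the $y=0$ model has a phase of small loops at small bond
weight and an Ising-ordered dense phase at all sufficiently large bond
weights. In the latter the domain walls have exponential tails, while the
loops have infinite mean diameter and do not crystallize. This proves the
presence of the two phases found numerically in Ref.~\cite{FGB}, extends the
dense phase to a region with $z\ge x^2$, and excludes a return to a solid as
$x\to\infty$.

The condition $n+\epsilon^4\le2$ has a simple origin. Marks of probability
$1/n$ remove the bias that a boundary exerts on its interior. Circuits of
marks exist once their density reaches the planar threshold $1/2$.

The curve $n+\epsilon^4=2$ meets an exact threshold at both ends. At
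$\epsilon=0$ it gives $n=2$, the threshold of the completely packed model
\cite{DST,DGHMT}. At the branch-0 point $x=z=1/2$ one has $\epsilon=1$. There
each strand has total weight $n+1$, and $\eta$ is the self-dual random-cluster
model with $q=(n+1)^2$ \cite{BN}. For $n>1$ this model has two phases with
exponentially small loops, exchanged by a unit translation \cite{DGHMT}. The
threshold is thus $n=1$, as the curve predicts. This example also shows that
Theorem~\ref{dense} cannot hold for all $z\ge x^2$ and $1<n<2$ without some
restriction on $\epsilon$.

Several questions remain open. We have not shown that there is only one
transition between the two bounds in Eq.~(\ref{bounds}). We have not proved
uniqueness of the limit state, nor found any critical exponent. The dense
phase at $n=2$ and finite $x$ is out of reach of Eq.~(\ref{half}). For $n<1$
the correlation inequality fails, and for $y>0$ the height function is not
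defined, so the subspace $y=x$ of Ref.~\cite{FGB} requires a different
argument.

\end{document}
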